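\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Cmb}{\mathbb{C}}
\newcommand{\Dmb}{\mathbb{D}}
\newcommand{\Emb}{\mathbb{E}}
\newcommand{\Mmb}{\mathbb{M}}
\newcommand{\Pmb}{\mathbb{P}}
\newcommand{\Smb}{\mathbb{S}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Wmc}{\mathcal{W}}
\newcommand{\rate}{\mathcal{I}}
\newcommand{\Xt}{{\mathbb{X}_t}}
\newcommand{\XT}{{\mathbb{X}_T}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\bell}{\boldsymbol{\ell}}
\newcommand{\abd}{\boldsymbol{a}}
\newcommand{\bbd}{\boldsymbol{b}}
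\newcommand{\ebd}{\boldsymbol{e}}
\newcommand{\xbd}{\boldsymbol{x}}
\newcommand{\zbd}{\boldsymbol{z}}
\newcommand{\Xbd}{\boldsymbol{X}}
\newcommand{\Ybd}{\boldsymbol{Y}}
\newcommand{\zetabd}{\boldsymbol{\zeta}}
\newcommand{\psibd}{\boldsymbol{\psi}}
\newcommand{\varphibd}{\boldsymbol{\varphi}}
\newcommand{\pathspace}{\Dmb([0,T]:\Smb)}

\begin{document}

\title[A short proof of the LDP for JSQ$(d_n)$]{A Short Proof of the Large Deviation Principle for the Supermarket Model with Growing Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the supermarket model, $n$ unit-rate servers receive jobs at total rate $n\lambda_n$, and every job goes to the least loaded of $d_n$ sampled servers. For $d_n\to\infty$ and $\lambda_n\to\lambda\in(0,\infty)$, Budhiraja and Wu proved a large deviation principle (LDP) for the occupancy process and its free process in an $\bell_1$ path space. We give a short proof of their theorem. When all departures are read from one Poisson random measure, whose marks are the ranks of the servers, the limit equations are contractive in $\bell_1$ for every control. The LDP then follows from the Poisson form of Sanov's theorem and a deterministic convergence lemma, with no approximation of trajectories or controls. The same proof gives the LDP for a fixed number of choices, which Budhiraja and Wu left open.

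\smallskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60K25, 60J74, 90B15

\smallskip
\noindent{\bf Keywords:} contraction principle, join-the-shortest-queue, $\bell_1$ contraction, large deviations, load balancing, Poisson random measures, power of choice
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns sample path large deviations for the load balancing policy JSQ$(d_n)$, also called the supermarket model. There are $n$ servers, each with its own queue and with independent exponential service times of mean one. An independent Poisson stream of rate $n\lambda_n$ brings jobs, and each job inspects $d_n$ distinct queues chosen uniformly at random and enters a shortest one. The state is the occupancy vector $\Xbd^n(t)$, whose $i$-th entry is the fraction of queues holding at least $i$ jobs.

The choice $d_n=n$ is the join-the-shortest-queue policy. A fixed $d_n=d$ gives the power-of-$d$ scheme of Vvedenskaya, Dobrushin and Karpelevich \cite{VDK} and Mitzenmacher \cite{Mit}. All sequences $d_n\to\infty$ share one law of large numbers, although their diffusion limits can differ \cite{MBLW,BBD}.

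Budhiraja, Friedlander and Wu \cite{BFW} proved a large deviation principle (LDP) for $\Xbd^n$, jointly with a free process $\Ybd^n$, when $d_n=n$ and the state space has the product topology. Budhiraja and Wu \cite[Theorem 2.1]{BW} extended it to every $d_n\to\infty$ and to the $\bell_1$ topology. Both proofs use a variational representation, with a separate Poisson random measure (PRM) for the departures at each queue length. The hard step is the lower bound, where one needs a nearly optimal control whose limit equations have only one solution. It is obtained in \cite[Section 5]{BFW} from a long sequence of modifications of the target trajectory. The proof in \cite{BW} imports that construction, together with a later correction, and adapts its estimates to $\bell_1$ (see \cite[Lemma 5.1 and Appendix A]{BW}).

We prove the full theorem of \cite{BW} without that construction. Order the servers by decreasing queue length and place them along $[0,1)$, so that those with exactly $i$ jobs occupy $[X^n_{i+1},X^n_i)$. Let a single PRM on $[0,T]\times[0,1]$ generate all service completions. If its intensity is changed by a factor $\theta(t,y)$, the limiting rate of departures from level $i$ along a trajectory $\zetabd$ is
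\[
\int_0^{\zeta_i(t)}\theta(t,y)\,dy-\int_0^{\zeta_{i+1}(t)}\theta(t,y)\,dy .
\]
This is a difference of two values of the same nondecreasing function. Consequently, in the derivative of the $\bell_1$ distance between two solutions, the terms from neighboring levels cancel. The reflection terms cancel in the same way. Uniqueness therefore holds for \emph{every} integrable $\theta$ (Lemma \ref{lem:unique}).

The rest is a continuity argument. The pair $(\Xbd^n,\Ybd^n)$ is a deterministic function of two PRMs, and these functions converge at every input of finite entropy. Both large deviation bounds and the compactness of sub-level sets are then inherited from the PRMs. The only large deviation result we use is the classical LDP for a PRM on a rectangle (Lemma \ref{lem:poisson}). We need no result of \cite{BFW} or \cite{BW}, no stochastic control representation, no martingale estimate, and no regularity of the Skorokhod map.

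The ingredients have precedents. The closest is \cite[Section 7]{BW}, where, after the LDP has been established, the service controls are stacked into one ``master'' control in order to solve a variational problem. Lemma 7.1 there proves uniqueness for bounded master controls by Gronwall's inequality. Our Lemma \ref{lem:rate} uses the same stacking. Coupling servers by rank is standard in load balancing; see \cite{MBLW}. Luczak and McDiarmid \cite[Lemma 2.3]{LM} prove an $\bell_1$ contraction for the finite system, and the cancellation in Lemma \ref{lem:unique} is familiar from monotone schemes for conservation laws \cite{CM}. Sections \ref{sec:upper}--\ref{sec:compact} write out the known extended contraction principle (see \cite{PW,Gar}). For a fixed number of queues, Puhalskii and Vladimirov \cite{PV} also obtain an LDP from that of the inputs through pathwise uniqueness. Our contribution is to make the stacking part of the stochastic representation, and to observe that uniqueness then requires no bound on the control.

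Finally, the argument uses little about the routing rule beyond monotonicity. With two small changes it gives the LDP for a fixed number of choices (Theorem \ref{thm:fixed}), which is posed as an open problem in \cite[Section 1]{BW}. For moderate deviations in that model see \cite{WW}.

\subsection{Notation}
Fix $T\in(0,\infty)$. Let $\bell_1$ be the space of absolutely summable sequences $(a_i)_{i\ge1}$, with norm $\|\cdot\|_1$ and unit vectors $\ebd_i$. Let $\bell_1^\downarrow$ be its closed subset of nonincreasing sequences with entries in $[0,1]$. We put $\Smb:=\bell_1^\downarrow\times\bell_1$ and $\|(\abd,\bbd)\|:=\|\abd\|_1+\|\bbd\|_1$. The c\`adl\`ag paths in $\Smb$, with the Skorokhod topology, form the space $\pathspace$, and the continuous ones form $\Cmb([0,T]:\Smb)$.

Write $\Xt:=[0,t]\times[0,1]$, and let $\Mmb$ be the Polish space of finite measures on $\XT$ with the topology of weak convergence. For $\nu\in\Mmb$ and a real c\`adl\`ag function $f$, the mass of $\nu$ below the graph of $f$ up to time $t$ is
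\[
\nu_t[f]:=\nu\{(s,y)\in\Xt: y<f(s-)\},\qquad\text{where } f(0-):=f(0).
\]
Let $\ell(r):=r\log r-r+1$ for $r\ge0$. Then $\ell\ge0$, $\ell(1)=0$ and $r\le\ell(r)+2$. A rate function is required to have compact sub-level sets, all LDPs have speed $n$, and $\inf\emptyset=\infty$.

\subsection{Organization}
Section \ref{sec:model} defines the processes and the rate function and states the theorem. Section \ref{sec:rep} contains the representation, the uniqueness lemma and the convergence lemma. The upper bound, the lower bound and the compactness of sub-level sets are deduced in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:compact}. Section \ref{sec:fixed} treats a fixed number of choices.

\section{Model}
\label{sec:model}

\subsection{Model Description}
Let $d_n\in\{1,\dots,n\}$ and define
\[
\beta_n(r):=\prod_{j=0}^{d_n-1}\left(\frac{r-j/n}{1-j/n}\right)^+,\qquad r\in[0,1].
\]
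When $nr$ is an integer, this is the probability that all $d_n$ sampled servers lie in a given set of $nr$ servers. The function $\beta_n$ is nondecreasing, $\beta_n(1)=1$, and
\begin{equation}
\label{eq:beta}
0\le\beta_n(r)\le r^{d_n}\le r .
\end{equation}
The free process $\Ybd^n$ of \cite[Section 2.1]{BW} starts at $\Xbd^n(0)$ and has the same downward jumps as $\Xbd^n$, but it records every arrival in its first coordinate. Thus $(\Xbd^n,\Ybd^n)$ is the Markov jump process in $\Smb$ which, from a state $(\abd,\bbd)$ and for each $i\ge1$, jumps by
\begin{equation}
\label{eq:rates}
\begin{aligned}
\tfrac1n(\ebd_i,\ebd_1)&\quad\text{at rate }\ n\lambda_n\big(\beta_n(a_{i-1})-\beta_n(a_i)\big),\\
-\tfrac1n(\ebd_i,\ebd_i)&\quad\text{at rate }\ n(a_i-a_{i+1}),
\end{aligned}
\end{equation}
where $a_0:=1$. Its initial state is $(\xbd^n,\xbd^n)$, for a deterministic occupancy vector $\xbd^n\in\bell_1^\downarrow$. The entries of an occupancy vector are multiples of $1/n$, so only finitely many are nonzero. Until Section \ref{sec:fixed} we work under the hypothesis of \cite{BW}.

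\begin{Assumption}
\label{ass}
As $n\to\infty$, we have $d_n\to\infty$, $\lambda_n\to\lambda\in(0,\infty)$, and $\xbd^n\to\xbd$ in $\bell_1^\downarrow$.
\end{Assumption}

\subsection{Rate Function}
To any path $(\zetabd,\psibd)$ in $\Smb$ we associate the functions $\eta_0:=0$ and $\eta_i:=\sum_{j\le i}(\psi_j-\zeta_j)$. Equivalently,
\begin{equation}
\label{eq:eta}
\zeta_i=\psi_i+\eta_{i-1}-\eta_i,\qquad i\ge1 .
\end{equation}
Let $\Cmc$ be the set of $(\zetabd,\psibd)\in\Cmb([0,T]:\Smb)$ with the following two properties.
\begin{enumerate}[(i)]
\item $\zetabd(0)=\psibd(0)=\xbd$, and every $\zeta_i$ and $\psi_i$ is absolutely continuous.
\item For every $i\ge1$, $\eta_i$ is nondecreasing and $\int_0^T(1-\zeta_i(s))\,d\eta_i(s)=0$.
\end{enumerate}
In the language of \cite{BW}, property (ii) says that $\zetabd$ is the image of $\psibd$ under the Skorokhod map $\Gamma_\infty$.

Let $\Smc(\zetabd,\psibd)$ be the set of sequences $\varphibd=(\varphi_i)_{i\ge0}$ of Borel functions $\XT\to[0,\infty)$ such that, for all $i\ge1$ and $t\in[0,T]$,
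\begin{equation}
\label{eq:psi}
\psi_i(t)=x_i+\one_{\{i=1\}}\lambda\int_{\Xt}\varphi_0\,ds\,dy-\int_{\Xt}\one_{[0,\zeta_i(s)-\zeta_{i+1}(s))}(y)\,\varphi_i(s,y)\,ds\,dy .
\end{equation}
Set $\rate:=\infty$ outside $\Cmc$, and on $\Cmc$ set
\begin{equation}
\label{eq:rate}
\rate(\zetabd,\psibd):=\inf_{\varphibd\in\Smc(\zetabd,\psibd)}c(\varphibd),\qquad
c(\varphibd):=\int_{\XT}\Big(\lambda\ell(\varphi_0)+\sum_{i=1}^\infty\ell(\varphi_i)\Big)ds\,dy .
\end{equation}

\subsection{Main Result}
The following is \cite[Theorem 2.1]{BW}.

\begin{Theorem}
\label{thm:main}
Under Assumption \ref{ass}, $\rate$ is a rate function on $\Dmb([0,T]:\bell_1^\downarrow\times\bell_1)$, and $(\Xbd^n,\Ybd^n)$ satisfies the LDP on this space with speed $n$ and rate function $\rate$.
\end{Theorem}

\begin{proof}
There are three assertions.
\begin{enumerate}[(1)]
\item For every closed $H\subset\pathspace$,
\begin{equation}
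\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log\Pmb\big((\Xbd^n,\Ybd^n)\in H\big)\le-\inf_H\rate .
\end{equation}
\item For every open $G\subset\pathspace$,
\begin{equation}
\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\Pmb\big((\Xbd^n,\Ybd^n)\in G\big)\ge-\inf_G\rate .
\end{equation}
\item For every $M<\infty$, the set $\{\rate\le M\}$ is compact.
\end{enumerate}
They are proved, in this order, in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:compact}.
\end{proof}

\section{Representation and Convergence of Driven Paths}
\label{sec:rep}

\subsection{Poisson Representation}
Let $E_n$ be the set of $(\mu,\nu)\in\Mmb^2$ such that $n(\mu+\nu)$ is a finite sum of unit point masses in $(0,T]\times[0,1)$ with distinct time coordinates, each of which belongs either to $n\mu$ or to $n\nu$. For $(\mu,\nu)\in E_n$ we build a path $F_n(\mu,\nu)\in\pathspace$. It starts at $(\xbd^n,\xbd^n)$ and changes only at the times of the atoms. If the state just before an atom $(s,y)$ is $(\abd,\bbd)$, then
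\begin{itemize}
\item an atom of $\mu$ adds $\frac1n(\ebd_i,\ebd_1)$, for the unique $i\ge1$ with $\beta_n(a_i)\le y<\beta_n(a_{i-1})$;
\item an atom of $\nu$ subtracts $\frac1n(\ebd_i,\ebd_i)$ if $a_{i+1}\le y<a_i$ for some $i\ge1$, and does nothing if $y\ge a_1$.
\end{itemize}
The first move requires $a_i<a_{i-1}$ and the second requires $a_{i+1}<a_i$, so $\abd$ remains an occupancy vector. Summing the jumps shows that $(\zetabd^n,\psibd^n)=F_n(\mu,\nu)$ and its associated functions $\eta^n_i$ satisfy, for $i\ge1$,
\begin{align}
\psi^n_i(t)&=x^n_i+\one_{\{i=1\}}\mu(\Xt)-\nu_t[\zeta^n_i]+\nu_t[\zeta^n_{i+1}],\label{eq:psin}\\
\eta^n_i(t)&=\mu_t[\beta_n(\zeta^n_i)].\label{eq:etan}
\end{align}

Let $nA^n$ and $nD^n$ be independent PRMs on $\XT$ with intensities $n\lambda_n\,ds\,dy$ and $n\,ds\,dy$, and put $W^n:=(A^n,D^n)$. After discarding a null set, $W^n$ takes values in $E_n$. The lengths of the intervals in the two rules show that $F_n(W^n)$ is a Markov jump process with the rates \eqref{eq:rates}. Since the total rate is bounded, these rates determine the law. We may therefore take
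\begin{equation}
\label{eq:rep}
(\Xbd^n,\Ybd^n)=F_n(W^n).
\end{equation}

For $w=(\mu,\nu)\in\Mmb^2$ define
\[
J(w):=\int_{\XT}\big(\lambda\ell(\alpha)+\ell(\theta)\big)\,ds\,dy\qquad\text{if }\ d\mu=\lambda\alpha\,ds\,dy,\quad d\nu=\theta\,ds\,dy,
\]
and $J(w):=\infty$ if $\mu$ or $\nu$ is not absolutely continuous. Let $\Wmc:=\{J<\infty\}$. The next lemma is the classical Poisson form of Sanov's theorem. We recall its derivation in order to cover a varying $\lambda_n$.

\begin{Lemma}
\label{lem:poisson}
The sequence $W^n$ satisfies the LDP on $\Mmb^2$ with rate function $J$.
\end{Lemma}

\begin{proof}
We use \cite[Corollary 4.6.14]{DZ}: an exponentially tight sequence in a locally convex Hausdorff space, whose limiting scaled log moment generating function $\Lambda$ is finite and Gateaux differentiable on the dual, satisfies the LDP with the Legendre transform $\Lambda^*$ as rate function. Take the space of pairs of finite signed measures on $\XT$, with the weak topology induced by pairs $(f,g)$ of continuous functions. We have
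\[
\frac1n\log\Emb\exp\Big(n\int f\,dA^n+n\int g\,dD^n\Big)=\int_{\XT}\big(\lambda_n(e^f-1)+e^g-1\big)\,ds\,dy,
\]
and the limit is finite and Gateaux differentiable. The pairs in $\Mmb^2$ of total mass at most $R$ form a compact set. Markov's inequality with $f=g=1$ bounds the probability of its complement by $\exp\{-nR+n(\lambda_n+1)(e-1)T\}$, which gives exponential tightness. The resulting LDP restricts to the closed set $\Mmb^2$. There $\Lambda^*=J$, because for finite measures $\mu$ and $\rho\neq0$ on $\XT$,
\[
\sup_{f\text{ continuous}}\Big\{\int f\,d\mu-\int(e^f-1)\,d\rho\Big\}=
\begin{cases}\int\ell(d\mu/d\rho)\,d\rho,&\mu\ll\rho,\\ \infty,&\text{otherwise.}\end{cases}
\]
This identity is the Donsker--Varadhan formula \cite[Lemma 6.2.13]{DZ}, as one sees by first optimizing over a constant added to $f$.
\end{proof}

\subsection{Uniqueness and the Rate Function}
The limiting form of \eqref{eq:psin} is the following.

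\begin{Definition}
\label{def:drive}
An input $w=(\mu,\nu)\in\Wmc$ \emph{drives} the path $(\zetabd,\psibd)$ if $(\zetabd,\psibd)\in\Cmc$ and
\begin{equation}
\label{eq:drive}
\psi_i(t)=x_i+\one_{\{i=1\}}\mu(\Xt)-\nu_t[\zeta_i]+\nu_t[\zeta_{i+1}],\qquad i\ge1,\ t\in[0,T].
\end{equation}
\end{Definition}

The next lemma takes the place of the approximation scheme of \cite[Section 5]{BFW}.

\begin{Lemma}
\label{lem:unique}
Each $w\in\Wmc$ drives at most one path.
\end{Lemma}

\begin{proof}
Suppose that $w=(\mu,\nu)$ drives both $(\zetabd,\psibd)$ and $(\tilde\zetabd,\tilde\psibd)$, and let $\theta$ be the density of $\nu$. Put
\[
\delta_i:=\zeta_i-\tilde\zeta_i,\qquad u_i:=\eta_i'-\tilde\eta_i',\qquad v_i(t):=\int_{\tilde\zeta_i(t)}^{\zeta_i(t)}\theta(t,y)\,dy,
\]
where the integral is oriented. Then $u_0=0$, and by \eqref{eq:eta} and \eqref{eq:drive},
\begin{equation}
\label{eq:delta}
\delta_i'=u_{i-1}-u_i-v_i+v_{i+1}\qquad\text{a.e.}
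\end{equation}
By property (ii), for a.e.\ $t$ we have $\eta_i'(t)\ge0$, with equality if $\zeta_i(t)<1$, and likewise for $\tilde\eta_i$. Fix $t\in(0,T)$ at which, for all $i$, these statements and \eqref{eq:delta} hold and $|\delta_i|$ is differentiable. This excludes only a null set.

At this $t$, no two of the numbers $\delta_i,u_i,v_i$ have opposite signs. Indeed, if $\delta_i>0$, then $v_i\ge0$; also $\tilde\zeta_i<1$, so $\tilde\eta_i'=0$ and $u_i\ge0$. The case $\delta_i<0$ is symmetric, and if $\delta_i=0$, then $v_i=0$. Hence there is $\sigma_i\in\{-1,1\}$ with
\[
\sigma_i\delta_i=|\delta_i|,\qquad\sigma_iu_i=|u_i|,\qquad\sigma_iv_i=|v_i|\qquad\text{at }t.
\]
The nonnegative function $|\delta_i|-\sigma_i\delta_i$ vanishes at $t$, so its derivative there is zero. Multiplying \eqref{eq:delta} by $\sigma_i$ thus gives
\[
|\delta_i|'\le\big(|u_{i-1}|-|u_i|\big)+\big(|v_{i+1}|-|v_i|\big).
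\]
On summing over $1\le i\le k$, both differences telescope, and $\sum_{i\le k}|\delta_i|'\le|v_{k+1}|$ a.e. Since $\delta_i(0)=0$, for every $t\in[0,T]$ we obtain
\[
\sum_{i=1}^k|\delta_i(t)|\le\int_0^T|v_{k+1}(s)|\,ds\le\nu_T[\zeta_{k+1}\vee\tilde\zeta_{k+1}].
\]
As $k\to\infty$, $\zeta_{k+1}\vee\tilde\zeta_{k+1}\to0$ pointwise, so the right side tends to $0$ by dominated convergence. Therefore $\zetabd=\tilde\zetabd$, and then $\psibd=\tilde\psibd$ by \eqref{eq:drive}.
\end{proof}

\begin{Remark}
In \eqref{eq:psi}, a change in $\zeta_{i+1}$ affects the departure rates at levels $i$ and $i+1$ through two unrelated controls. In \eqref{eq:drive} it only moves mass of $\nu$ from one level to the other. This is why the terms $|v_i|$ cancel.
\end{Remark}

Although the two systems of equations differ, they assign the same cost to each path.

\begin{Lemma}
\label{lem:rate}
For every $\zbd\in\pathspace$, we have $\rate(\zbd)=\inf\{J(w): w\in\Wmc \text{ drives }\zbd\}$.
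\end{Lemma}

\begin{proof}
Both sides are infinite outside $\Cmc$, so let $\zbd=(\zetabd,\psibd)\in\Cmc$. For $i\ge1$, the map $(s,y)\mapsto(s,y+\zeta_{i+1}(s))$ is a bijection preserving Lebesgue measure from
\[
P_i:=\{(s,y)\in\XT: y<\zeta_i(s)-\zeta_{i+1}(s)\}\quad\text{onto}\quad Q_i:=\{(s,y)\in\XT:\zeta_{i+1}(s)\le y<\zeta_i(s)\},
\]
and the sets $Q_i$ are disjoint. Suppose that $\varphibd$ and $w=(\lambda\alpha\,ds\,dy,\ \theta\,ds\,dy)$ are related by
\begin{equation}
\label{eq:stack}
\varphi_0=\alpha,\qquad\varphi_i(s,y)=\theta(s,y+\zeta_{i+1}(s))\quad\text{on }P_i,\quad i\ge1 .
\end{equation}
Then \eqref{eq:psi} and \eqref{eq:drive} are the same equation, and $\int_{P_i}\ell(\varphi_i)=\int_{Q_i}\ell(\theta)$ for each $i\ge1$.

Given $\varphibd\in\Smc(\zbd)$ with $c(\varphibd)<\infty$, define $\alpha$ and $\theta$ by \eqref{eq:stack}, with $\theta=1$ outside $\bigcup_iQ_i$. They are integrable because $r\le\ell(r)+2$. The resulting $w$ has $J(w)\le c(\varphibd)$ and drives $\zbd$. Conversely, given $w$ that drives $\zbd$, define $\varphibd$ by \eqref{eq:stack}, with $\varphi_i=1$ outside $P_i$. Then $\varphibd\in\Smc(\zbd)$ and $c(\varphibd)\le J(w)$.
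\end{proof}

\subsection{Compactness and Characterization of Limit Points}

\begin{Lemma}
\label{lem:conv}
Let $n\to\infty$ along a subsequence, and suppose that $w^n\in E_n$ and $w^n\to w\in\Wmc$. Then, along a further subsequence, $F_n(w^n)$ converges in $\|\cdot\|$, uniformly on $[0,T]$, to a path driven by $w$.
\end{Lemma}

\begin{proof}
Write $w^n=(\mu^n,\nu^n)$, $w=(\mu,\nu)$ and $\zbd^n=(\zetabd^n,\psibd^n)=F_n(w^n)$. Put $\rho^n:=\mu^n+\nu^n$ and $\rho:=\mu+\nu$. Since $\mu$ and $\nu$ are absolutely continuous, the portmanteau theorem gives $\mu^n(B)\to\mu(B)$ and $\nu^n(B)\to\nu(B)$ for every Borel set $B$ with Lebesgue-null boundary. We use this in each step.

\smallskip
\emph{Step 1: Compactness and property (i).}
Let $m_n(t):=2\rho^n(\Xt)$. These functions converge pointwise to the absolutely continuous function $m(t):=2\rho(\Xt)$. An atom has mass $1/n$ and moves the state by at most $2/n$, so
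\begin{equation}
\label{eq:incr}
\|\zbd^n(t)-\zbd^n(s)\|\le m_n(t)-m_n(s),\qquad s\le t .
\end{equation}
In particular $C:=\sup_{n,t}\|\zbd^n(t)\|<\infty$, and $\zeta^n_k\le C/k$ because $\zeta_i^n$ is nonincreasing in $i$. By the rules defining $F_n$ and by \eqref{eq:beta}, an atom $(s,y)$ can change a coordinate of index $i>k\ge1$ only if $y<\zeta^n_k(s-)$. Hence
\begin{equation}
\label{eq:tail}
\limsup_{n\to\infty}\,\sup_t\sum_{i>k}\big(\zeta^n_i(t)+|\psi^n_i(t)|\big)\le2\sum_{i>k}x_i+2\rho\{(s,y):y\le C/k\},
\end{equation}
and the right side tends to $0$ as $k\to\infty$.

By a diagonal argument, pass to a subsequence along which every coordinate of $\zbd^n(t)$ converges whenever $t/T$ is rational. By \eqref{eq:tail}, $\zbd^n(t)$ is Cauchy in norm at these times. Applying \eqref{eq:incr} between the points $t_j=jT/N$ gives
\[
\limsup_{n,n'\to\infty}\,\sup_t\|\zbd^n(t)-\zbd^{n'}(t)\|\le2\max_{0\le j<N}\big(m(t_{j+1})-m(t_j)\big),
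\]
which tends to $0$ as $N\to\infty$. Thus $\zbd^n$ converges uniformly to an $\Smb$-valued path $\zbd=(\zetabd,\psibd)$. It starts at $(\xbd,\xbd)$ and satisfies $\|\zbd(t)-\zbd(s)\|\le m(t)-m(s)$ for $s\le t$. So it is continuous and has property (i).

\smallskip
\emph{Step 2: Equation \eqref{eq:drive}.}
If c\`adl\`ag functions $f_n$ converge uniformly to a continuous $f$, then for every $t$,
\begin{equation}
\label{eq:graph}
\nu^n_t[f_n]\to\nu_t[f]\qquad\text{and}\qquad\mu^n_t[f_n]\to\mu_t[f].
\end{equation}
Indeed, for $\varepsilon>0$ and large $n$ we have $\nu^n_t[f-\varepsilon]\le\nu^n_t[f_n]\le\nu^n_t[f+\varepsilon]$. Graphs of continuous functions are Lebesgue-null. The outer terms therefore converge to $\nu_t[f\pm\varepsilon]$, and these tend to $\nu_t[f]$ as $\varepsilon\to0$. The same reasoning applies to $\mu^n$. Passing to the limit in \eqref{eq:psin} with the help of \eqref{eq:graph} gives \eqref{eq:drive}.

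\smallskip
\emph{Step 3: Property (ii).}
The function $\eta_i$ is the uniform limit of the functions $\eta^n_i$, so it is nondecreasing by \eqref{eq:etan}. Suppose that $\zeta_i<1$ on an interval $[t_1,t_2]$. Then there is $r<1$ such that $\zeta^n_i\le r$ on $[t_1,t_2]$ for large $n$. By \eqref{eq:etan} and \eqref{eq:beta},
\[
\eta^n_i(t_2)-\eta^n_i(t_1)\le\mu^n_T[r^{d_n}]\to\mu_T[0]=0,
\]
where we applied \eqref{eq:graph} to the constant functions $r^{d_n}\to0$. So the continuous function $\eta_i$ is constant on $[t_1,t_2]$. The set $\{\zeta_i<1\}$ is a countable union of such intervals, and hence $\int_0^T(1-\zeta_i)\,d\eta_i=0$.
\end{proof}

\begin{Corollary}
\label{cor:F}
Let $w\in\Wmc$.
\begin{enumerate}[(a)]
\item There are $w^n\in E_n$ with $w^n\to w$.
\item The input $w$ drives exactly one path, which we denote by $F(w)$.
\item For every open $G\subset\pathspace$ containing $F(w)$, there is an open $U\subset\Mmb^2$ containing $w$ such that $F_n(U\cap E_n)\subset G$ for all large $n$.
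\end{enumerate}
\end{Corollary}

\begin{proof}
By the lower bound in Lemma \ref{lem:poisson}, any ball around $w$ contains $W^n$ with positive probability for all large $n$. So the distance from $w$ to $E_n$ tends to $0$, which is (a). Part (b) follows from (a) and Lemmas \ref{lem:conv} and \ref{lem:unique}.

If (c) failed, there would be $n_1<n_2<\cdots$ and $w^{n_k}\in E_{n_k}$ within distance $1/k$ of $w$ such that $F_{n_k}(w^{n_k})\notin G$. By Lemma \ref{lem:conv} and (b), a subsequence of these paths would converge to $F(w)$ uniformly, and hence in the Skorokhod topology. This is impossible because $G$ is open.
\end{proof}

Lemma \ref{lem:rate} now reads
\begin{equation}
\label{eq:contr}
\rate(\zbd)=\inf\{J(w): w\in\Wmc,\ F(w)=\zbd\}.
\end{equation}

\section{Large Deviation Upper Bound}
\label{sec:upper}

Let $H$ be closed and let $M<\inf_H\rate$. By \eqref{eq:contr}, $F$ maps the compact set $\{J\le M\}$ into the open set $H^c$. Apply Corollary \ref{cor:F}(c) with $G=H^c$ at each point of $\{J\le M\}$, and let $U$ be the union of a finite subcover. Then $F_n(U\cap E_n)\subset H^c$ for all large $n$. Since $U^c$ is closed and $J>M$ on $U^c$, \eqref{eq:rep} and Lemma \ref{lem:poisson} give
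\[
\limsup_{n\to\infty}\frac1n\log\Pmb\big((\Xbd^n,\Ybd^n)\in H\big)\le\limsup_{n\to\infty}\frac1n\log\Pmb(W^n\in U^c)\le-M .
\]
Letting $M\uparrow\inf_H\rate$ proves \eqref{eq:upper}. \qed

\section{Large Deviation Lower Bound}
\label{sec:lower}

Let $G$ be open, let $w\in\Wmc$ satisfy $F(w)\in G$, and take $U$ from Corollary \ref{cor:F}(c). By \eqref{eq:rep} and Lemma \ref{lem:poisson},
\[
\liminf_{n\to\infty}\frac1n\log\Pmb\big((\Xbd^n,\Ybd^n)\in G\big)\ge\liminf_{n\to\infty}\frac1n\log\Pmb(W^n\in U)\ge-J(w).
\]
By \eqref{eq:contr}, the infimum of $J(w)$ over all such $w$ is $\inf_G\rate$. This proves \eqref{eq:lower}. \qed

\section{Compact Sub-level Sets}
\label{sec:compact}

We first check that $F$ is continuous on $\Wmc$. Let $w\in\Wmc$, let $G$ be an open ball around $F(w)$, and take $U$ from Corollary \ref{cor:F}(c). Given $\tilde w\in U\cap\Wmc$, use part (a) to choose $w^n\in E_n$ with $w^n\to\tilde w$. Then $F_n(w^n)\in G$ for large $n$, and $F_n(w^n)\to F(\tilde w)$ by part (c) applied at $\tilde w$. So $F(U\cap\Wmc)$ lies in the closure of $G$, which proves continuity. By \eqref{eq:contr},
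\[
\{\rate\le M\}=\bigcap_{k\ge1}F\big(\{J\le M+1/k\}\big).
\]
Each set on the right is a continuous image of a compact set, so the intersection is compact. This completes the proof of Theorem \ref{thm:main}. \qed

\section{A Fixed Number of Choices}
\label{sec:fixed}

Fix an integer $d\ge1$. For $(\zetabd,\psibd)\in\Cmb([0,T]:\Smb)$ with property (i), let $\rate_d(\zetabd,\psibd)$ be the infimum of $c(\varphibd)$ over those $\varphibd\in\Smc(\zetabd,\psibd)$ for which
\begin{equation}
\label{eq:etad}
\eta_i(t)=\lambda\int_{\Xt}\one_{[0,\zeta_i(s)^d)}(y)\,\varphi_0(s,y)\,ds\,dy,\qquad i\ge1,\ t\in[0,T].
\end{equation}
Set $\rate_d:=\infty$ at all other paths.

\begin{Theorem}
\label{thm:fixed}
Suppose that $d_n=d$ for all $n\ge d$, that $\lambda_n\to\lambda\in(0,\infty)$, and that $\xbd^n\to\xbd$ in $\bell_1^\downarrow$. Then $\rate_d$ is a rate function on $\pathspace$, and $(\Xbd^n,\Ybd^n)$ satisfies the LDP on this space with rate function $\rate_d$.
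\end{Theorem}

\begin{proof}
In Definition \ref{def:drive}, replace property (ii) by the requirement that $\eta_i(t)=\mu_t[\zeta_i^d]$ for all $i\ge1$ and all $t$. Under \eqref{eq:stack} this requirement is \eqref{eq:etad}, so the proof of Lemma \ref{lem:rate} applies to $\rate_d$. Property (ii) and the hypothesis $d_n\to\infty$ entered the remaining arguments in only two places.

The first is the sign of $u_i$ in Lemma \ref{lem:unique}. With $\lambda\alpha$ the density of $\mu$, we now have
\[
u_i(t)=\lambda\int_{\tilde\zeta_i(t)^d}^{\zeta_i(t)^d}\alpha(t,y)\,dy\qquad\text{a.e.},
\]
so again $u_i\ge0$ when $\delta_i>0$ and $u_i\le0$ when $\delta_i<0$.

The second is Step 3 of Lemma \ref{lem:conv}. Now $\beta_n(r)\to r^d$ uniformly on $[0,1]$, so $\beta_n(\zeta^n_i)\to\zeta_i^d$ uniformly on $[0,T]$. Then \eqref{eq:etan} and \eqref{eq:graph} give $\eta_i(t)=\mu_t[\zeta_i^d]$, as required.

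Corollary \ref{cor:F} and Sections \ref{sec:upper}--\ref{sec:compact} now apply with $\rate_d$ in place of $\rate$.
\end{proof}

\end{document}
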